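\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Short Existence Proofs for Chern--Simons Vortices\\ in the Gudnason Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two existence theorems of Han, Lin, Tarantello, and Yang for the vortex equations of the Gudnason model. On the plane, one truncation shows that the source term grows sublinearly with the energy, so a minimizer exists. On a doubly periodic domain, the standard fixed point map preserves a triangle of values of the unknowns, and a degree count gives two solutions. This replaces both the constrained minimization and the mountain-pass argument. It also removes the assumption that the ratio of the coupling constants is bounded, and it gives an explicit pointwise rate of convergence to the vacuum.
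\end{abstract}

\section{Introduction}

Vortices in a Chern--Simons theory carry electric charge as well as magnetic flux. In the self-dual Abelian theory of Hong, Kim, and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW}, vortices at the points $p_1,\dots,p_n$ are described by the equation
\begin{equation}\label{abelian}
\Delta u=\lambda\re^u(\re^u-1)+4\pi\sum_{j=1}^n\delta_{p_j},\qquad\lambda>0.
\end{equation}
Wang \cite{Wang} found solutions on the plane that vanish at infinity by minimizing a functional, in the spirit of \cite{JT}. On a torus, Caffarelli and Yang \cite{CY} obtained a solution for large $\lambda$ from a subsolution, and they also introduced a minimization under an inequality constraint. Tarantello \cite{T} found a second solution of mountain-pass type.

Non-Abelian theories lead to systems, for which the scalar comparison principle is in general lost. Their existence theory has therefore been mainly variational, beginning with Yang \cite{Y} on the plane and Nolasco and Tarantello \cite{NT} on the torus. Han, Lin, Tarantello, and Yang \cite{HLTY} treated the Gudnason model \cite{G1,G2} in this way. Related systems are handled by the same methods in \cite{HT1,CHLS,HY,HLY}, and Lee \cite{Lee} studies the asymptotics of periodic solutions of the Gudnason model under weak coupling. The aim of this article is to prove both theorems of \cite{HLTY}, in full, by simpler means.

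The first theorem concerns the plane. As in \cite{HLTY} we minimize a functional, and the simplification is in the proof of coercivity. The argument in \cite{HLTY,CHLS} decomposes the plane, applies a reverse H\"older inequality near the vortices, and tunes a parameter in the background functions. We fix one compactly supported background and cut the unknown at height one, a device familiar from elliptic regularity theory \cite{St}. The source term is then bounded by the power $3/4$ of the energy.

The second theorem concerns the torus, and here we use no functional at all. We show that three linear inequalities define a convex set that is invariant under the usual fixed point map. The Leray--Schauder degree is $1$ on this set and $0$ on a large ball, so there are two solutions. This way of counting is known. J.~Han and Song \cite{HS} apply it to a scalar Chern--Simons equation, following \cite{HL,HSo}, and our Section 5.2 runs parallel to their argument. Invariant convex sets for systems are also classical \cite{CCS,A}, and our barrier plays the role of the subsolution in \cite{CY}. The new ingredient is the invariant set itself (Lemmas \ref{triangle} and \ref{invariance}), on which one linear combination of the unknowns can be compared with an equation of the form \eqref{abelian}.

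Section 2 recalls the model, and Section 3 states the theorems. They are proved in Sections 4 and 5. Section 6 contains some comments.

\section{The Gudnason model}

The model \cite{G1,G2} is the bosonic part of an $\mathcal N=2$ supersymmetric Chern--Simons--Higgs theory in $2+1$ dimensions. We take the gauge group to be $U(1)\times SO(2M)$ or $U(1)\times USp(2M)$. The two factors have Chern--Simons couplings $\kappa$ and $\mu$, the matter fields form a matrix $H$, and a Fayet--Iliopoulos parameter $\xi$ sets the scale of symmetry breaking. Under a diagonal ansatz one has
\[
HH^\dagger=\frac{\xi}{2M}\operatorname{diag}\big(\re^{u+u_1},\dots,\re^{u+u_M},\re^{u-u_1},\dots,\re^{u-u_M}\big),
\]
and the self-duality equations become an elliptic system for $u,u_1,\dots,u_M$ with the parameters
\[
\alpha=\frac{\pi\xi}{2M\kappa},\qquad\beta=\frac{\pi\xi}{2M\mu}.
\]
The vacuum with completely broken symmetry is $u=u_1=\dots=u_M=0$. The reduction is carried out in \cite{G2,HLTY} and is not needed below.

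\section{Vortex equations and existence theorems}

Write $a_i=\re^{u+u_i}$, $b_i=\re^{u-u_i}$, and $S=\sum_{i=1}^M(a_i+b_i-2)$, and put
\[
N_0=\frac{\alpha^2}{M^2}S\sum_{i=1}^M(a_i+b_i)+\frac{\alpha\beta}{M}\sum_{i=1}^M(a_i-b_i)^2,\qquad
N_j=\frac{\alpha\beta}{M}S(a_j-b_j)+\beta^2(a_j^2-b_j^2)
\]
for $j=1,\dots,M$. The vortex equations are
\begin{equation}\label{system}
\Delta u=N_0+4\pi\sum_{i=1}^M\sum_{s=1}^{n_i}\delta_{p_{i,s}},\qquad
\Delta u_j=N_j+4\pi\sum_{s=1}^{n_j}\delta_{p_{j,s}},\quad j=1,\dots,M.
\end{equation}
Vortex points may be repeated. As usual, a solution is smooth apart from the logarithmic singularities prescribed by the Dirac masses.

\begin{theorem}\label{plane}
Let $M\ge1$ and $\alpha,\beta>0$, and let the points $p_{i,s}\in\R^2$ be arbitrary. Then \eqref{system} has a solution on $\R^2$ that tends to $0$ at infinity. With $m=2\sqrt2\min\{\alpha,\beta\}$, it satisfies
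\begin{equation}\label{decay}
u^2+|\nabla u|^2+\sum_{i=1}^M\big(u_i^2+|\nabla u_i|^2\big)=O\big(\re^{-m(1-\vep)|x|}\big)\quad\text{as }|x|\to\infty
\end{equation}
for every $\vep\in(0,1)$, and
\begin{equation}\label{quantized}
\int_{\R^2}N_0\ud x=-4\pi\sum_{i=1}^Mn_i,\qquad\int_{\R^2}N_j\ud x=-4\pi n_j,\quad j=1,\dots,M.
\end{equation}
\end{theorem}

Next let $\Omega$ be a doubly periodic domain, that is, a flat torus, and let $M=1$. Given $p_1,\dots,p_n\in\Omega$ with $n\ge1$, set $Z=\{p_1,\dots,p_n\}$ and $\nu=\sum_{j=1}^n\delta_{p_j}$. We write $(U,V)$ for $(u,u_1)$, and $a=\re^{U+V}$, $b=\re^{U-V}$. The system becomes
\begin{equation}\label{periodic}
\begin{aligned}
\Delta U&=N_0+4\pi\nu,&\qquad N_0&=\alpha^2(a+b)(a+b-2)+\alpha\beta(a-b)^2,\\
\Delta V&=N_1+4\pi\nu,&N_1&=\alpha\beta(a-b)(a+b-2)+\beta^2(a^2-b^2).
\end{aligned}
\end{equation}

\begin{theorem}\label{torus}
Let $\beta>\alpha>0$.
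\begin{enumerate}
\item If \eqref{periodic} has a solution, then $8\pi n\le\alpha\beta|\Omega|$.
\item Every solution satisfies $\re^U<1$, $\re^{U+V}<1$, $\re^{U-V}<1$, and
\[
\int_\Omega N_0\ud x=\int_\Omega N_1\ud x=-4\pi n.
\]
\item There is a constant $\alpha_0$, depending only on $\Omega$ and $p_1,\dots,p_n$, such that \eqref{periodic} has at least two solutions whenever $\beta>\alpha>\alpha_0$. One of them satisfies
\begin{equation}\label{rate}
-\alpha^{-1/2}<U+V<U-V<0\quad\text{wherever }\operatorname{dist}(x,Z)\ge\alpha^{-1/2}.
\end{equation}
In particular, for this solution $\re^{U+V}\to1$ and $\re^{U-V}\to1$ at every point of $\Omega\setminus Z$ as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

These are the two theorems of \cite{HLTY}, except that part 3 is stronger. In \cite{HLTY} one assumes $\beta/\alpha<\sigma$, the threshold for $\alpha$ depends on $\sigma$, and the convergence is stated almost everywhere, without a rate.

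Both proofs use the same truncated logarithm. Let $B_r(x)$ be the disc of radius $r$ about $x$. Fix $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$, and put $\ell(x)=\chi(x)\ln|x|^2$. Then $\ell\le0$, the function $\re^\ell$ is smooth, and
\begin{equation}\label{ell}
\Delta\ell=4\pi\delta_0-\eta,\qquad\eta\in C_c^\infty(\R^2),\quad\operatorname{supp}\eta\subset\{\tfrac12\le|x|<1\},\quad\int_{\R^2}\eta\ud x=4\pi.
\end{equation}

\section{Proof of Theorem \ref{plane}}

Besides linear elliptic theory \cite{GT}, we use two classical facts. The first is Ladyzhenskaya's inequality \cite{La},
\begin{equation}\label{lady}
\|\rho\|_4^2\le\sqrt2\,\|\rho\|_2\|\nabla\rho\|_2,\qquad\rho\in W^{1,2}(\R^2).
\end{equation}
The second is Trudinger's theorem \cite{Tr}: for a disc $B$ and $p<\infty$, the map $\rho\mapsto\re^{|\rho|}$ takes bounded subsets of $W^{1,2}(B)$ to bounded subsets of $L^p(B)$.

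For $w=(u,u_1,\dots,u_M)\in\R^{M+1}$ define
\[
W(w)=\frac\alpha MS^2+\beta\sum_{i=1}^M(a_i-b_i)^2,\qquad A=\operatorname{diag}\Big(\frac{2M}\alpha,\frac2\beta,\dots,\frac2\beta\Big).
\]
Differentiation shows that $N=(N_0,\dots,N_M)$ satisfies $AN=\nabla W$. Near $w=0$ we have
\begin{equation}\label{taylor}
\begin{aligned}
W(w)&=4M\alpha u^2+4\beta(u_1^2+\dots+u_M^2)+O(|w|^3),\\
N(w)&=4(\alpha^2u,\beta^2u_1,\dots,\beta^2u_M)+O(|w|^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{well}
There is a constant $c>0$ such that $W(w)\ge c\min\{|w|^2,1\}$ for all $w\in\R^{M+1}$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, it is enough to show that $W(w)\to0$ forces $w\to0$. If $W(w)\to0$, then $S\to0$ and $a_i-b_i\to0$ for each $i$. Since
\[
0\le a_i+b_i-2\re^u=\big(\sqrt{a_i}-\sqrt{b_i}\big)^2\le|a_i-b_i|,
\]
we have $2M(\re^u-1)=S+o(1)$, and so $u\to0$. Then $2\re^u\sinh u_i=a_i-b_i$ gives $u_i\to0$.
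\end{proof}

Put $u_i^0=\sum_s\ell(x-p_{i,s})$ and $h_i=\sum_s\eta(x-p_{i,s})$, and define the compactly supported maps
\[
w^0=\Big(\sum_iu_i^0,\,u_1^0,\dots,u_M^0\Big),\qquad h=\Big(\sum_ih_i,\,h_1,\dots,h_M\Big).
\]
By \eqref{ell}, the substitution $w=w^0+v$ turns \eqref{system} into
\begin{equation}\label{regular}
\Delta v=N(w^0+v)+h.
\end{equation}
Each function $\exp(\sum_ju_j^0\pm u_i^0)$ is a product of translates of $\re^\ell$. Hence $W(w^0(x)+z)$ and $N(w^0(x)+z)$ are smooth in $(x,z)$ and bounded by $C\re^{4|z|}$. For $v\in W^{1,2}(\R^2;\R^{M+1})$ let
\[
E(v)=\int_{\R^2}\Big(\frac12|\nabla(A^{1/2}v)|^2+W(w^0+v)\Big)\ud x\in[0,\infty],\qquad
I(v)=E(v)+\int_{\R^2}Ah\cdot v\ud x.
\]
Note that $I(0)<\infty$.

\begin{lemma}\label{coercive}
There is a constant $C$ such that, whenever $E(v)<\infty$,
\[
\Big|\int_{\R^2}Ah\cdot v\ud x\Big|\le C(1+E(v))^{3/4},\qquad\|v\|_{W^{1,2}}\le C(1+E(v)).
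\]
\end{lemma}

\begin{proof}
Write $|v|=\theta+\rho$ with $\theta=\min\{|v|,1\}$ and $\rho=(|v|-1)^+$. Applying Lemma \ref{well} outside the support of $w^0$, we get
\[
L:=\int_{\R^2}\theta^2\ud x\le|\operatorname{supp}w^0|+c^{-1}E(v).
\]
The set $\{\rho>0\}$ has measure at most $L$, so $\|\rho\|_2\le L^{1/4}\|\rho\|_4$. Inserting this in \eqref{lady} and using $|\nabla\rho|\le|\nabla v|$ and $\|\nabla v\|_2^2\le CE(v)$, we obtain
\[
\|\rho\|_4\le\sqrt2\,L^{1/4}\|\nabla v\|_2\le C(1+E(v))^{3/4}.
\]
Both claims now follow, since
\[
\Big|\int_{\R^2}Ah\cdot v\ud x\Big|\le\|Ah\|_1+\|Ah\|_{4/3}\|\rho\|_4,\qquad\|v\|_2\le L^{1/2}+L^{1/4}\|\rho\|_4.\qedhere
\]
\end{proof}

\emph{Existence.} By Lemma \ref{coercive}, $I\ge E-C(1+E)^{3/4}$. Thus $I$ is bounded below, and a minimizing sequence has bounded $E$ and is bounded in $W^{1,2}$. A subsequence converges weakly and almost everywhere to some $v$. By Fatou's lemma and the weak lower semicontinuity of the Dirichlet integral, $v$ minimizes $I$.

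By Trudinger's theorem, $\re^{4|v|}$ is bounded in $L^2(B_2(x))$ uniformly in $x$. We may therefore differentiate $I$ at $v$ along smooth compactly supported directions, which gives \eqref{regular} in the weak sense. The same bound and the interior $L^2$ estimate show that $v$ is bounded in $W^{2,2}(B_1(x))$ uniformly in $x$. So $v$ is uniformly H\"older continuous, and it is smooth by Schauder theory. A uniformly continuous function in $L^2(\R^2)$ tends to $0$ at infinity. Hence $w=w^0+v$ solves \eqref{system} and tends to $0$ at infinity.

\emph{Decay.} Let $\tau=m(1-\vep)$. By \eqref{taylor}, outside a large disc
\[
\Delta|w|^2\ge2w\cdot N(w)\ge(m^2-C|w|)|w|^2\ge\tau^2|w|^2.
\]
Since $\Delta\re^{-\tau|x|}\le\tau^2\re^{-\tau|x|}$, the maximum principle gives $|w|^2\le C\re^{-\tau|x|}$ there. For large $|x|$, the interior gradient estimate for Poisson's equation gives
\[
|\nabla w(x)|\le C\sup_{B_1(x)}\big(|w|+|N(w)|\big)\le C\sup_{B_1(x)}|w|.
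\]
This proves \eqref{decay}.

\emph{Quantized integrals.} Near infinity $v=w$, and $\nabla w$ and $N(w)$ decay exponentially. Integrating \eqref{regular} therefore gives $\int N(w)\ud x=-\int h\ud x$, which is \eqref{quantized} by \eqref{ell}. This proves Theorem \ref{plane}. \qed

\section{Proof of Theorem \ref{torus}}

Set $f=U+V$ and $g=U-V$, so that $a=\re^f$ and $b=\re^g$, and let
\[
\gamma=\frac{\beta-\alpha}{\beta+\alpha}\in(0,1).
\]
Then \eqref{periodic} is equivalent to
\begin{equation}\label{fg}
\Delta f=F+8\pi\nu,\qquad\Delta g=G,
\end{equation}
where $F=N_0+N_1$ and $G=N_0-N_1$ are given by
\begin{equation}\label{FG}
\begin{aligned}
F&=(\alpha+\beta)^2\big[(a+\gamma^2b)(a-1)+\gamma(a+b)(1-b)\big],\\
G&=(\alpha+\beta)^2\big[(b+\gamma^2a)(b-1)+\gamma(a+b)(1-a)\big].
\end{aligned}
\end{equation}
Since $(\alpha+\beta)^2(1-\gamma^2)=4\alpha\beta$, we also have
\begin{equation}\label{comb}
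F+\gamma G=-4\alpha\beta\,a\big[1-a-\gamma(1-b)\big],\qquad
G+\gamma F=-4\alpha\beta\,b\big[1-b-\gamma(1-a)\big].
\end{equation}

We begin with the pointwise bounds. The short argument for them is that of \cite{HLTY}.

\begin{proposition}\label{negative}
Every solution of \eqref{periodic} satisfies $\re^U<1$, $a<1$, and $b<1$ on $\Omega$.
\end{proposition}

\begin{proof}
Since $a+b-2\ge2(\re^U-1)\ge2U$, we have $\Delta U\ge2\alpha^2(a+b)U$ on $\Omega\setminus Z$. As $U\to-\infty$ at $Z$, the strong maximum principle gives $U<0$, that is, $ab<1$. Suppose that $a\ge1$ at a maximum point of $f$. Then $b<1$ there, and \eqref{FG} gives $\Delta f=F>0$, which is impossible. The same reasoning applies to $g$, which is smooth on all of $\Omega$.
\end{proof}

Integrating \eqref{periodic} gives the quantized integrals, and so part 2 holds. Part 1 follows from \eqref{fg} and \eqref{comb}:
\[
8\pi n=-\int_\Omega(F+\gamma G)\ud x\le4\alpha\beta\int_\Omega a(1-a)\ud x\le\alpha\beta|\Omega|.
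\]

For part 3 we use the basic properties of the Leray--Schauder degree \cite{D}. If $\mathcal O$ is a bounded open subset of a Banach space and $T$ is a compact map on $\overline{\mathcal O}$ with no fixed point on $\partial\mathcal O$, then the integer $\deg(\Id-T,\mathcal O,0)$ is defined. It is invariant under compact homotopies with no fixed point on $\partial\mathcal O$. It equals $1$ if $T$ is a constant in $\mathcal O$, and $0$ if $T$ has no fixed point. It does not change if $\mathcal O$ is replaced by an open subset containing all the fixed points.

\subsection{An invariant triangle}

Put $k=4(\alpha+\beta)^2$ and $q(s)=\re^s(1-\re^s)$. Note that $|q'|\le1$ on $(-\infty,0]$. We shall confine $(f,g)$ to the triangle
\[
g\le0,\qquad f\le g,\qquad f+\gamma g\ge\psi,
\]
where $\psi$ is a barrier. The next lemma supplies one inequality for each side.

\begin{lemma}\label{triangle}
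For real numbers $f\le g\le0$ we have
\begin{enumerate}
\item[(i)] $G\ge kg$, with strict inequality if $f<0$;
\item[(ii)] $G-F\le k(g-f)$;
\item[(iii)] $-(F+\gamma G)\ge4\alpha^2q(f+\gamma g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $0<a\le b\le1$. Part (i) follows from \eqref{FG}, because $(b+\gamma^2a)(b-1)\ge2(b-1)\ge4g$. For (ii),
\[
G-F=-2N_1=2\beta(b-a)\big[\alpha(a+b-2)+\beta(a+b)\big]\le4\beta^2(b-a)\le k(g-f).
\]
For (iii), use \eqref{comb}, the inequality $1-b\le1-a$, and the identity $\beta(1-\gamma)=\alpha(1+\gamma)$ to get
\[
-(F+\gamma G)\ge4\alpha\beta(1-\gamma)\,a(1-a)=4\alpha^2\,a\,(1+\gamma)(1-a).
\]
Now $a\ge ab^\gamma$, and $(1+\gamma)(1-a)\ge1-a^{1+\gamma}\ge1-ab^\gamma$ by Bernoulli's inequality. Since $ab^\gamma=\re^{f+\gamma g}$, this gives (iii).
\end{proof}

Inequality (iii) suggests taking for $\psi$ a subsolution of the Abelian equation $\Delta\psi=-4\alpha^2q(\psi)+8\pi\nu$. Let $r=\alpha^{-1/2}$, with $\alpha\ge1$ so large that the discs $B_r(p)$, $p\in Z$, are embedded in $\Omega$ and disjoint. Define
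\[
\psi(x)=-r+2\sum_{j=1}^n\ell\Big(\frac{x-p_j}r\Big),\qquad h(x)=\frac2{r^2}\sum_{j=1}^n\eta\Big(\frac{x-p_j}r\Big).
\]
Then $\Delta\psi=8\pi\nu-h$, the function $\re^\psi$ is smooth, and $\psi\le-r$, with equality outside the discs. On the support of $h$ we have $-1-2n\ln4\le\psi\le-r$. Hence $4\alpha^2q(\psi)\ge c\alpha^{3/2}$ there, while $|h|\le C\alpha$, where $c,C>0$ depend only on $n$ and the fixed function $\chi$. Thus there is a constant $\alpha_0$, depending only on $\Omega$ and $p_1,\dots,p_n$, such that
\begin{equation}\label{barrier}
h<4\alpha^2q(\psi)\quad\text{on }\Omega\setminus Z\quad\text{if }\alpha>\alpha_0.
\end{equation}
From now on we fix $\beta>\alpha>\alpha_0$.

Let $X=C(\Omega;\R^2)$ with the supremum norm, and let $\mathcal B_R$ be its open ball of radius $R$ about $0$. To $v=(v_1,v_2)\in X$ we associate $f=\psi+v_1$ and $g=v_2$, and with them the continuous functions $a,b,F,G$. The operator $(k-\Delta)^{-1}$ has a strictly positive kernel. It maps $L^2(\Omega)$ boundedly into $W^{2,2}(\Omega)$, hence compactly into $C(\Omega)$. Therefore
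\[
T_t(v)=(k-\Delta)^{-1}\big(kv_1-tF-h,\ kv_2-tG\big),\qquad0\le t\le1,
\]
is a compact homotopy on bounded subsets of $X$. The fixed points of $T_t$ are the solutions of
\begin{equation}\label{homotopy}
\Delta v_1=tF+h,\qquad\Delta v_2=tG,
\end{equation}
and they are smooth by elliptic regularity. In particular, the fixed points of $T=T_1$ correspond exactly to the solutions of \eqref{fg}.

Define
\begin{align*}
\mathcal K&=\{v\in X:\ a\le b\le1\text{ and }v_1+\gamma v_2\ge0\text{ on }\Omega\},\\
\mathcal D&=\{v\in X:\ a<b<1\text{ and }v_1+\gamma v_2>0\text{ on }\Omega\}.
\end{align*}
The set $\mathcal K$ is closed and contains both $\mathcal D$ and $0$. The set $\mathcal D$ is open. It is also convex, because $b<1$ means $v_2<0$, while $a<b$ is automatic on $Z$ and means $\psi+v_1<v_2$ elsewhere.

\begin{lemma}\label{invariance}
$T(\mathcal K)$ is a bounded subset of $\mathcal D$.
\end{lemma}

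\begin{proof}
Let $v\in\mathcal K$. Then $\psi\le f+\gamma g\le f\le g\le0$, so $|v_1|$ and $|v_2|$ are at most $|\psi|\in L^2(\Omega)$. Also $|F|,|G|\le k$ by \eqref{FG}. Hence $T(\mathcal K)$ is bounded in $X$.

Write $\tilde v=T(v)$ and $s=v_1+\gamma v_2\ge0$, so that $f+\gamma g=\psi+s\le0$. The three parts of Lemma \ref{triangle}, together with $|q'|\le1$, give
\begin{align*}
(k-\Delta)(-\tilde v_2)&=G-kg\ge0,\\
(k-\Delta)(\tilde v_2-\tilde v_1-\psi)&=k(g-f)-(G-F)+8\pi\nu\ge8\pi\nu,\\
(k-\Delta)(\tilde v_1+\gamma\tilde v_2)&=ks-(F+\gamma G)-h\\
&\ge ks+4\alpha^2q(\psi+s)-h\ge4\alpha^2q(\psi)-h
\end{align*}
in the sense of distributions. The function $G-kg$ is positive near $Z$, and $4\alpha^2q(\psi)-h$ is positive off $Z$ by \eqref{barrier}. So each of the three left-hand sides is a nonzero nonnegative measure. Since the kernel of $(k-\Delta)^{-1}$ is strictly positive, we get $\tilde v_2<0$, $\psi+\tilde v_1<\tilde v_2$, and $\tilde v_1+\gamma\tilde v_2>0$. That is, $\tilde v\in\mathcal D$.
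\end{proof}

Take any $R$ with $T(\mathcal K)\subset\mathcal B_R$, and let $\mathcal O=\mathcal D\cap\mathcal B_R$. This set is bounded, open, and convex, and it contains $T(0)$ and $T(\overline{\mathcal O})$. The linear homotopy from $T$ to the constant $T(0)$ thus maps $\overline{\mathcal O}$ into $\mathcal O$ and has no fixed point on $\partial\mathcal O$. Consequently
\begin{equation}\label{one}
\deg(\Id-T,\mathcal O,0)=1,
\end{equation}
and $T$ has a fixed point in $\mathcal O$. The corresponding solution satisfies $\psi<f+\gamma g<f<g<0$ off $Z$. Since $\psi=-\alpha^{-1/2}$ outside the discs $B_r(p)$, this proves \eqref{rate}.

\subsection{A second solution}

\begin{lemma}\label{apriori}
The map $T_0$ has no fixed point, and the fixed points of $T_t$ are bounded in $X$ uniformly for $0<t\le1$.
\end{lemma}

\begin{proof}
Let $v=T_t(v)$ with $0\le t\le1$. Integrating \eqref{homotopy} gives
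\begin{equation}\label{means}
t\int_\Omega F\ud x=-8\pi n,\qquad t\int_\Omega G\ud x=0.
\end{equation}
Hence $t>0$. Then $(f,g)$ solves \eqref{fg} with the parameters $\sqrt t\,\alpha$ and $\sqrt t\,\beta$, so $a,b<1$ by Proposition \ref{negative}. It follows that $\Delta v$ is bounded, and by the $W^{2,2}$ estimate so are the oscillations $\max v_i-\min v_i$. These bounds do not depend on $v$ or $t$.

The two brackets in \eqref{comb} are at most $1$. So \eqref{means} gives
\[
\frac{2\pi n}{\alpha\beta}\le\int_\Omega\re^{\psi+v_1}\ud x\le|\Omega|,\qquad
\frac{2\pi n\gamma}{\alpha\beta}\le\int_\Omega\re^{v_2}\ud x\le|\Omega|.
\]
These inequalities bound $\max v_i$ from below and $\min v_i$ from above. Together with the bound on the oscillations, they bound $v$.
\end{proof}

Choose $R$ so large that $\mathcal B_R$ contains $T(\mathcal K)$ and all the fixed points in Lemma \ref{apriori}. Then
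\[
\deg(\Id-T,\mathcal B_R,0)=\deg(\Id-T_0,\mathcal B_R,0)=0.
\]
If every fixed point of $T$ lay in $\mathcal O$, this degree would be $1$ by \eqref{one}. Hence $T$ has a fixed point outside $\mathcal O$, which is a second solution. This proves Theorem \ref{torus}. \qed

\section{Summary and comments}

On the plane, coercivity required only the lower bound of Lemma \ref{well} for the potential and the truncation in Lemma \ref{coercive}. The order of vanishing of the Higgs field at the vortices played no part.

On the torus, the main step was the three elementary inequalities of Lemma \ref{triangle}. They take the place of the analysis in \cite{HLTY} of the constraint equations, of the energy on the boundary of the admissible set, and of local minimality. The proof uses neither the Moser--Trudinger inequality, nor the Palais--Smale condition, nor any existence theorem for \eqref{abelian}. The restriction on $\beta/\alpha$ disappears because the barrier does not involve $\beta$.

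The explicit form of $\psi$ was used only to obtain \eqref{barrier} and \eqref{rate}. Suppose instead that $\psi$ solves the Abelian equation with doubled vortices, $\Delta\psi=\lambda\re^\psi(\re^\psi-1)+8\pi\nu$, for some $\lambda>0$. Then $\psi<0$ by the maximum principle, and \eqref{barrier} holds with $h=\lambda q(\psi)$ as soon as $4\alpha^2>\lambda$. The same proof then gives two solutions of \eqref{periodic} for all $\beta>\alpha>\sqrt\lambda/2$.

The side $f\le g$ of the triangle is preserved because the vortex measure of $f$ dominates that of $g$. This is built into \eqref{periodic}. The argument as given does not cover systems whose components have unrelated vortex sets, or the periodic problem with $M>1$.

\end{document}
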